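\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\im}{\operatorname{im}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\crk}{\operatorname{charrank}}
\newcommand{\gr}{\widetilde G}
\newcommand{\Z}{\mathbb Z_2}
\newcommand{\HH}{\mathcal H}
\newcommand{\sh}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{Cohomology rings of oriented Grassmann manifolds $\widetilde G_{n,k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the mod 2 cohomology algebra of every oriented Grassmann manifold $\gr_{n,k}$. It is the direct sum of the cokernel and the kernel of multiplication by $w_1$ on $H^*(G_{n,k};\Z)$, with all products inherited from $G_{n,k}$. This supplies the missing relation for $\gr_{2^t,4}$. We also compute the Jordan blocks of $w_1$, and deduce a recursion for the Poincar\'e polynomial of $\gr_{n,k}$ and the characteristic rank for all $k\geqslant5$.
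\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\label{intro}

For $0<k<n$, let $G_{n,k}$ and $\gr_{n,k}$ denote the manifolds of unoriented and of oriented $k$-planes in $\mathbb R^n$, and let $p:\gr_{n,k}\to G_{n,k}$ be the double covering. All (co)homology will have coefficients in $\Z$. The algebra $H^*(G_{n,k})$ was found by Borel \cite{Borel}, but $H^*(\gr_{n,k})$ has been known only for small $k$. The case $k=2$ is due to Korba\v s and Rusin \cite{KR}. The case $k=3$ was treated by Basu and Chakraborty \cite{BC}, Colovi\'c and Prvulovi\'c \cite{CP}, Jovanovi\'c and Prvulovi\'c \cite{JP}, and Matszangosz and Wendt \cite{MW}. One coefficient $\gamma\in\Z$ remained unknown for $n=2^t-1$.

For $k=4$, Colovi\'c, Jovanovi\'c and Prvulovi\'c \cite[Theorem 1.1]{CJP} proved that $H^*(\gr_{2^t,4})$ is generated by the Stiefel--Whitney classes and one further class $a$, which satisfies a relation $a^2+Pa+Q=0$. They showed that $P\ne0$, and left the computation of the polynomials $P$ and $Q$ open. Later work on $k=4$ has dealt with heights and cup-lengths \cite{JOPS,Subotic}.

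We treat all $n$ and $k$. Let $w_1$ be the first Stiefel--Whitney class of the canonical bundle over $G_{n,k}$, and put
\[C=H^*(G_{n,k})/(w_1),\qquad K=\{u\in H^*(G_{n,k})\mid w_1u=0\}.\]
The ideal $K$ is a $C$-module, and the Gysin sequence of $p$ gives an exact sequence
\begin{equation}\label{gysin}
0\longrightarrow C\xrightarrow{\ p^*\ }H^*(\gr_{n,k})\xrightarrow{\ p_!\ }K\longrightarrow0,
\end{equation}
where the transfer $p_!$ preserves degrees. Matszangosz and Wendt \cite{MW} singled out two obstacles to recovering the middle term from the outer ones: the extension class of (\ref{gysin}), and the products of classes outside $\im p^*$. Our main result removes both.

\begin{theorem}\label{main}
For all $0<k<n$ the map $p_!$ has a degree-preserving linear section $\sigma:K\to H^*(\gr_{n,k})$ such that
\[p^*(v)\,\sigma(u)=\sigma(vu)\quad\mbox{and}\quad\sigma(u)\,\sigma(u')=\sigma(uu')\]
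for all $u,u'\in K$ and $v\in H^*(G_{n,k})$. Thus there is an isomorphism of graded algebras
\[H^*(\gr_{n,k})\cong C\oplus K,\qquad (c,u)\cdot(c',u')=(cc',\,cu'+c'u+uu').\]
\end{theorem}

The right-hand side is defined entirely in terms of Borel's algebra. When $K$ is cyclic we obtain the following presentations. In them $g_r$ is the component of degree $r$ of $(1+w_2+\cdots+w_k)^{-1}$, and subscripts indicate degrees.

\begin{theorem}\label{explicit}
Let $t\geqslant3$.
\begin{itemize}
\item[(a)] If $2^t-3\leqslant n\leqslant2^t$, then
\[H^*(\gr_{n,4})\cong\frac{\Z[w_2,w_3,w_4,a_{2^t-4}]}{(g_{n-3},\,g_{n-2},\,g_{n-1},\,g_n,\ a_{2^t-4}^2+g_{2^{t-1}-2}^2\,a_{2^t-4})}.\]
\item[(b)] $\displaystyle H^*(\gr_{2^t+1,4})\cong\frac{\Z[w_2,w_3,w_4,a_{2^t}]}{(g_{2^t-2},\,g_{2^t-1},\,g_{2^t},\ a_{2^t}^2+w_4\,g_{2^{t-1}-2}^2\,a_{2^t})}$.
\smallskip
\item[(c)] $\displaystyle H^*(\gr_{2^t-1,3})\cong\frac{\Z[w_2,w_3,a_{2^t-4}]}{(g_{2^t-2},\,g_{2^t-1},\ a_{2^t-4}^2+g_{2^t-4}\,a_{2^t-4})}$.
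\smallskip
\item[(d)] If $k$ is odd and $3\leqslant k<2^t$, then
\[H^*(\gr_{2^t,k})\cong\frac{\Z[w_2,\dots,w_k]}{(g_{2^t-k+1},\dots,g_{2^t-1})}\otimes\Lambda(a_{2^t-1}).\]
\end{itemize}
\end{theorem}

So one can take $P=g_{2^{t-1}-2}^2$ and $Q=0$ in \cite{CJP}, and $\gamma=0$ in \cite[Theorem 1.1(a)]{JP}. Part (d) for $k=3$ is the main result of \cite{CP}. That $K$ should be cyclic in (a), in (b), and in (d) for $k=5$ was suggested in \cite{MW} on the basis of computer calculations.

Next we determine $C$ and $K$ additively. Ozawa \cite{Ozawa} expressed the Betti numbers of $\gr_{n,k}$ through the ranks of certain matrices; we give a formula. For $n\geqslant2$ the following notation is used throughout the paper:
\begin{equation}\label{notation}
q\mbox{ is the power of two with }q<n\leqslant2q,\qquad s=n-q,\qquad m=q-s.
\end{equation}
A pair of integers $(i,j)$ is \emph{admissible} if $0\leqslant i\leqslant s$, $0\leqslant j\leqslant m$ and $2i+j=k$. We call it \emph{even} or \emph{odd} according to the parity of $i+j$, and set
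\[E=E(i,j)=i(q-i-j)+j(s-i),\qquad b_{i,j}=z^{E}\binom si_{z^2},\]
where $\binom{\cdot}{\cdot}_z$ is the Gaussian binomial coefficient.

\begin{theorem}\label{betti}
The mod $2$ Poincar\'e polynomial of $\gr_{n,k}$ is $c_{n,k}(z)+z^{k(n-k)}c_{n,k}(z^{-1})$, where $c_{n,k}$ is the Poincar\'e polynomial of $C$. The latter is determined by $c_{n,0}=c_{n,n}=1$ and
\[c_{n,k}=\sum_{\rm even}b_{i,j}\,c_{m,j}+\frac{1-z}{1-z^{2q}}\left(\binom nk_z-\sum_{\rm even}b_{i,j}\binom mj_z+z^q\sum_{\rm odd}b_{i,j}\binom mj_z\right),\]
the sums being taken over admissible pairs.
\end{theorem}

The characteristic rank of the canonical bundle $\widetilde\gamma_{n,k}$ is the largest $r$ such that $p^*$ is onto in all degrees up to $r$. It is unchanged when $k$ is replaced by $n-k$, and it is known for $k\leqslant4$ (see \cite{Korbas,PR} and the references there). For $k\geqslant5$ and $t\geqslant5$, Matszangosz and Wendt \cite{MW} conjectured formula (\ref{conj}) below. In \cite{MW2} they proved that it is an upper bound, and that it is exact for $(n,k)=(2^t-1,5)$, $(2^t,5)$ and $(2^t,6)$. We show that the conjecture holds apart from two values of $k\leqslant n/2$ for each $t$, where it fails by one.

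\begin{theorem}\label{charrank}
Let $5\leqslant k\leqslant n/2$, $n\geqslant13$ and $2^{t-1}<n\leqslant2^t$. Then
\begin{equation}\label{conj}
\crk(\widetilde\gamma_{n,k})=\min\{2^t-2,\ k(n-2^{t-1})+2^{t-1}-2\},
\end{equation}
unless $n=2^{t-1}+2$ and $k\in\{2^{t-2},2^{t-2}+1\}$, in which case $\crk(\widetilde\gamma_{n,k})=2^t-3$. For $(n,k)=(10,5)$, $(11,5)$, $(12,5)$, $(12,6)$ the values are $10$, $13$, $14$, $13$.
\end{theorem}

The proofs have an algebraic and a geometric part. The algebraic part finds the Jordan blocks of $w_1$, which acts on $H^*(G_{n,k})$ as a regular nilpotent matrix acts on an exterior power. The answer is a graded, nilpotent counterpart of the formula of Himstedt and Symonds \cite{HS} for cyclic $2$-groups. The idea of comparing exterior and symmetric powers through Koszul complexes comes from \cite{HS,Symonds}, and the Jordan block sizes for $k=2$ were found by Korhonen \cite{Korhonen}.

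In the geometric part we view $\mathbb R^n$ as a space of polynomials, and use the sign of the Wronskian to choose one of the two lifts of each Schubert cell. The relation between Wronskians and Schubert cells is classical; see Eisenbud and Harris \cite{EH} and, for real and oriented Grassmannians, Eremenko and Gabrielov \cite{EG}.

Section \ref{sec:prelim} collects background material. Section \ref{sec:jordan} contains the algebraic part and the proof of Theorem \ref{betti}. Theorems \ref{main}, \ref{charrank} and \ref{explicit} are proved in Sections \ref{sec:ring}, \ref{sec:rank} and \ref{sec:cyclic} respectively.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Cohomology of Grassmann manifolds}

Write $N=k(n-k)$ for the dimension of $G_{n,k}$, and $\overline w_r$ for the component of degree $r$ of $(1+w_1+\cdots+w_k)^{-1}$. By \cite{Borel},
\begin{equation}\label{borel}
H^*(G_{n,k})\cong\Z[w_1,\dots,w_k]/(\overline w_{n-k+1},\dots,\overline w_n).
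\end{equation}
Hence $C\cong\Z[w_2,\dots,w_k]/(g_{n-k+1},\dots,g_n)$. Poincar\'e duality identifies $K^d$ with the dual of $C^{N-d}$.

The Schubert cells form a CW decomposition of $G_{n,k}$ whose mod 2 cellular differential is zero \cite[\S\S6--7]{MS}. The dual classes $\Omega_\lambda\in H^{|\lambda|}(G_{n,k})$ are indexed by the partitions $\lambda$ in a $k\times(n-k)$ rectangle. By Pieri's rule, $w_1\Omega_\lambda$ is the sum of the classes obtained by adding one box to $\lambda$.

Let $M_{n,k}$ denote $H^*(G_{n,k})$ as a graded $\Z[e]$-module, with $e$ acting as $w_1$. We allow $k\in\{0,n\}$, when $G_{n,k}$ is a point. Let $V_n$ have the basis $y_0,\dots,y_{n-1}$, with $|y_h|=h$ and $ey_h=y_{h+1}$, where $y_h=0$ for $h\geqslant n$. Extend $e$ to a derivation of the exterior algebra
\[\Lambda V_n=\Z[y_0,\dots,y_{n-1}]/(y_0^2,\dots,y_{n-1}^2).\]
Pieri's rule says that $\Omega_\lambda\mapsto y_{\lambda_k}y_{\lambda_{k-1}+1}\cdots y_{\lambda_1+k-1}$ is an isomorphism
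\begin{equation}\label{wedge}
M_{n,k}\sh{\tbinom k2}\cong\Lambda^kV_n,
\end{equation}
where $\sh c$ raises all degrees by $c$. If $r$ is a power of two, then $e^r$ is again a derivation, and $e^ry_h=y_{h+r}$. In particular,
\begin{equation}\label{height}
e^rM_{n,k}=0\quad\mbox{if $r\geqslant n$ is a power of two.}
\end{equation}

\subsection{Modules over a truncated polynomial algebra}

Let $q$ be a power of two and $R=\Z[e]/(e^{2q})$, with $|e|=1$. Our $R$-modules are graded and finite-dimensional, and $e$ acts on tensor products as $e\otimes1+1\otimes e$. Each module is a direct sum of uniquely determined \emph{blocks} $[a,b)$, where $[a,b)$ is the cyclic module with one basis element in each of the degrees $a,\dots,b-1$. A block is free exactly when its length $b-a$ is $2q$, and free modules are injective.

Write $M\simeq M'$ if $M$ and $M'$ have the same non-free blocks. Define $\Sigma$ on blocks by $\Sigma[a,b)=[b-2q,a)$, so that $\Sigma^2M\simeq M\sh{-2q}$. Finally, put $\delta=e^q$ and $\HH(M)=\ker\delta/\im\delta$. The following facts are standard.

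\begin{lemma}\label{stable}
\begin{itemize}
\item[(a)] $M$ is free if and only if $\HH(M)=0$. Also, $\HH(M\otimes M')=\HH(M)\otimes\HH(M')$, so a tensor product with a free module is free.
\item[(b)] If $0\to M\to F\to M'\to0$ is exact and $F$ is free, then $M'\simeq\Sigma M$. In particular, $(\Sigma[c,c+1))\otimes M\simeq\Sigma M\sh c$.
\item[(c)] If a morphism $M\to M'$ induces an isomorphism on $\HH$, then $M\simeq M'$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The first claim is checked on blocks. The second is the K\"unneth formula, as $\delta$ acts by $\delta\otimes1+1\otimes\delta$.

(b) Apply Schanuel's lemma to the given sequence and the sum of the sequences $0\to[a,b)\to[b-2q,b)\to\Sigma[a,b)\to0$ over the blocks of $M$. For the last claim, tensor the sequence for $[c,c+1)$ with $M$.

(c) Add a free summand to $M$ to make the morphism onto. By the long exact sequence in $\HH$, the kernel has $\HH=0$. So it is free, and splits off.
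\end{proof}

\section{Multiplication by $w_1$ in $H^*(G_{n,k})$}
\label{sec:jordan}

\subsection{The Jordan blocks}

We use the notation (\ref{notation}). By (\ref{height}), $M_{n,k}$ is an $R$-module, and all blocks of $M_{m,j}$ have length at most $q$. Let $M_{m,j}^\dagger=\Sigma M_{m,j}\sh q$. This module is obtained by replacing each block $[a,b)$ of $M_{m,j}$ with $[b-q,a+q)$. For an $i$-element set $I\subseteq\{0,\dots,s-1\}$ put $\|I\|=\sum_{h\in I}h-\binom i2$. Then $\|I\|\geqslant0$ and $\sum_Iz^{\|I\|}=\binom si_z$.

\begin{theorem}\label{jordan}
Let $n\geqslant2$ and $0\leqslant k\leqslant n$. Then $M_{n,k}$ is the direct sum of a free $R$-module and of the modules
\[M_{m,j}\sh{E+2\|I\|}\quad\mbox{for $(i,j)$ even},\qquad M_{m,j}^\dagger\sh{E+2\|I\|}\quad\mbox{for $(i,j)$ odd},\]
where $(i,j)$ runs over the admissible pairs and $I$ over the $i$-element subsets of $\{0,\dots,s-1\}$.
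\end{theorem}
\begin{proof}
Consider the algebra
\[A=\Z[y_0,\dots,y_{2q-1}]/(y_0^2,\dots,y_{q-1}^2),\]
with the derivation $ey_h=y_{h+1}$, $ey_{2q-1}=0$. In this proof a superscript denotes the polynomial degree. As a complex with differential $\delta$, the algebra $A$ is the tensor product of the complexes $\Z[y_h,y_{h+q}]/(y_h^2)$, $0\leqslant h<q$. In each of them $\delta(y_hy_{h+q}^r)=y_{h+q}^{r+1}$, so the homology is spanned by $1$. Thus $A^r$ is a free $R$-module for all $r>0$.

The span $L\cong V_m\sh n$ of $y_n,\dots,y_{2q-1}$ is a submodule of $A^1$. Let $B=A/LA$. Since $n\geqslant q$, the elements $y_n,\dots,y_{2q-1}$ are polynomial variables of $A$. Hence the Koszul complex
\[0\to\Lambda^jL\to\Lambda^{j-1}L\otimes A^1\to\cdots\to L\otimes A^{j-1}\to A^j\to B^j\to0\]
is an exact sequence of $R$-modules. Its $j$ inner terms are free, so by Lemma \ref{stable}(b),
\begin{equation}\label{Bj}
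B^j\simeq\Sigma^j\Lambda^jV_m\sh{jn}.
\end{equation}

The algebra $\Lambda V_n$ is a quotient of $B$. Splitting both into tensor factors as above, we find
\begin{equation}\label{homology}
\HH(B)=\Lambda(y_s,\dots,y_{q-1}),\qquad\HH(\Lambda V_n)=\HH(B)\otimes\Lambda(y_hy_{h+q}\mid0\leqslant h<s).
\end{equation}
Indeed, for $h<s$ the factor $\Lambda(y_h,y_{h+q})$ of $\Lambda V_n$ has homology spanned by $1$ and $y_hy_{h+q}$, while $\delta y_h=0$ for $s\leqslant h<q$.

For every power of two $r$, in $\Lambda V_n$ we have
\[e^{r-1}(y_hy_{h+1})=y_hy_{h+r}.\]
This follows by induction from $e^r(y_hy_{h+r})=y_hy_{h+2r}$. In particular, $e^{2q-1}$ kills $y_hy_{h+1}$. So for $0\leqslant h<s$ there is a morphism
\[U_h=[2h+1,2h+2q)\longrightarrow\Lambda^2V_n\]
sending the generator to $y_hy_{h+1}$. The space $\HH(U_h)$ is spanned by $e^{q-1}$ times the generator, and this element is mapped to $y_hy_{h+q}$.

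Multiplication in $\Lambda V_n$ now defines a morphism of $R$-modules
\[\bigoplus_{I\subseteq\{0,\dots,s-1\}}\Big(B^{k-2|I|}\otimes\bigotimes_{h\in I}U_h\Big)\longrightarrow\Lambda^kV_n.\]
By (\ref{homology}) it induces an isomorphism on $\HH$, so its source and target have the same non-free blocks.

Let $i=|I|$ and $j=k-2i$. If $j>m$, the summand indexed by $I$ is free, by (\ref{Bj}). Otherwise, note that $U_h=\Sigma[2h+2q,2h+2q+1)$. By (\ref{wedge}), (\ref{Bj}) and Lemma \ref{stable}(b), the summand contributes to $M_{n,k}$ the non-free blocks of $\Sigma^{i+j}M_{m,j}\sh D$, where
\[D=\binom j2-\binom k2+jn+\sum_{h\in I}(2h+2q)=(i+j)q+E+2\|I\|.\]
Since $\Sigma^2M\simeq M\sh{-2q}$, these are the modules in the statement.
\end{proof}

\subsection{Two consequences}

\begin{proof}[Proof of Theorem \ref{betti}]
The first claim follows from (\ref{gysin}) and the duality between $K$ and $C$. For an $R$-module $M$, let $f_M$ and $c_M$ be the Poincar\'e polynomials of $M$ and $M/eM$. Summing over the blocks $[a,b)$ of $M$, we have $c_M=\sum z^a$ and $(1-z)f_M=\sum(z^a-z^b)$. Hence
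\[\Phi(M):=\sum(z^b-z^{a+2q})=(1-z^{2q})c_M-(1-z)f_M.\]
The function $\Phi$ is additive and vanishes on free modules. The Poincar\'e polynomial of $M_{m,j}$ is $\binom mj_z$, and so $\Phi(M_{m,j}^\dagger)=z^q(1-z)\binom mj_z$. Applying $\Phi$ to the decomposition in Theorem \ref{jordan} gives the recursion.
\end{proof}

\begin{corollary}\label{parity}
If $u\in K$ has odd degree, then $u$ is divisible by $w_1$. Consequently, $uK=0$.
\end{corollary}
\begin{proof}
The space $K$ is spanned by the top elements of the blocks of $M_{n,k}$. So it is enough to show that all blocks of length one lie in even degrees. This is clear for $n\leqslant2$, and we proceed by induction.

If $n\geqslant3$, then $q$ is even, and the blocks of $M_{m,j}^\dagger$ have length at least $q$. So a block of length one in $M_{n,k}$ comes from an even pair $(i,j)$ and a block of length one in $M_{m,j}$, say in degree $d$. By Poincar\'e duality, $M_{m,j}$ also has a block of length one in degree $j(m-j)-d$. By induction, both $d$ and $j(m-j)$ are even. Since $i\equiv j$ and $s\equiv m$ modulo $2$, we have $E\equiv j(m-j)\equiv0$. Thus $d+E+2\|I\|$ is even.
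\end{proof}

\section{Cohomology algebra $H^*(\gr_{n,k})$}
\label{sec:ring}

In this section $0<k<n$ are fixed, $G=G_{n,k}$ and $\gr=\gr_{n,k}$.

\subsection{Construction of the section}

Identify $\mathbb R^n$ with the space of real polynomials in $X$ of degree less than $n$. For $U\in\gr$ with a positive basis $f_1,\dots,f_k$, the Wronskian
\[\Wr(U)=\det\big(f_j^{(i-1)}\big)_{1\leqslant i,j\leqslant k}\]
is well defined up to a positive factor, and changes sign with the orientation. Choosing a basis whose elements have distinct degrees shows that $\deg\Wr(U)\leqslant N$.

Fix $x\in\mathbb R$. Every $k$-plane has a basis of the form $f_i=(X-x)^{\alpha_i}+(\mbox{higher terms})$, with uniquely determined $\alpha_1<\cdots<\alpha_k$. The planes with given $\alpha_1,\dots,\alpha_k$ form a Schubert cell for the flag defined by the order of vanishing at $x$. We call these the \emph{$x$-cells}. The codimension of the cell is $d=\sum\alpha_i-\binom k2$, and the Wronskian of the above basis is
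\[\prod_{i<j}(\alpha_j-\alpha_i)\cdot(X-x)^d+(\mbox{higher terms}).\]
In particular, Wronskians are nonzero, and the $(N-d)$-skeleton of the decomposition into $x$-cells is
\[Z(x,d)=\{U\in G\mid(X-x)^d\mbox{ divides }\Wr(U)\}.\]

Let $O^+(x,d)$ and $O^-(x,d)$ be the open subsets of $\gr$ on which the $d$-th derivative of the Wronskian at $x$ is positive and negative, respectively. They are disjoint, and the deck transformation interchanges them. An $x$-cell of codimension $d$ has two lifts to $\gr$, one in each of these sets. The lifts form a CW decomposition of $\gr$.

For $u\in H^d(G)$, let $u_x$ be the unique sum of $x$-cells of codimension $d$ that is Poincar\'e dual to $u$. Let $u_x^\pm$ be the sum of the lifts of these cells to $O^\pm(x,d)$. In the exact sequence of cellular chain complexes
\[0\to C_*(G)\xrightarrow{\rm tr}C_*(\gr)\xrightarrow{p_*}C_*(G)\to0,\]
the complex $C_*(G)$ has zero differential, and the connecting homomorphism is the cap product with $w_1$. Therefore $\partial u_x^\pm={\rm tr}((w_1u)_x)$. So if $u\in K$, then $u_x^+$ and $u_x^-$ are cycles, and we define
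\[\sigma(u)\in H^d(\gr)\quad\mbox{to be the Poincar\'e dual of }[u_x^+].\]
The map $\sigma$ is linear. Also $p_!\sigma(u)=u$, because $p_*u_x^+=u_x$.

The class $\sigma(u)$ does not depend on $x$. Indeed, the translation $f(X)\mapsto f(X-x)$ induces homeomorphisms of $G$ and $\gr$ that are isotopic to the identity. It commutes with taking Wronskians, so it carries $u_0^+$ to $u_x^+$.

\subsection{Intersection numbers}

For a subcomplex $Z$ of a closed $N$-manifold $Y$ we use the duality isomorphism $H_{N-d}(Z)\cong H^d(Y,Y\setminus Z)$. It is natural with respect to inclusions of subcomplexes, and it takes the transfer to $p^*$.

Write $Z=Z(x,d)$, $\widetilde Z=p^{-1}(Z)$ and $O^\pm=O^\pm(x,d)$. For $u\in H^d(G)$, let $\widehat u\in H^d(G,G\setminus Z)$ be dual to $u_x$. If $u\in K$, let $\widehat\sigma(u)\in H^d(\gr,\gr\setminus\widetilde Z)$ be dual to $u_x^+$. These relative classes map to $u$ and $\sigma(u)$, and
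\begin{equation}\label{local}
\widehat\sigma(u)=0\ \mbox{ on }(O^-,O^-\setminus\widetilde Z),\qquad\widehat\sigma(u)=p^*\widehat u\ \mbox{ on }(O^+,O^+\setminus\widetilde Z).
\end{equation}
The first equality holds because the cycle $u_x^+$ lies in the subcomplex $\widetilde Z\setminus O^-$. The second holds because $p^*\widehat u-\widehat\sigma(u)$ is dual to $u_x^-$, which lies in $\widetilde Z\setminus O^+$.

\begin{proposition}\label{numbers}
Let $r\geqslant1$. If $u_0\in H^{d_0}(G)$, $u_i\in K^{d_i}$ for $1\leqslant i\leqslant r$, and $d_0+\cdots+d_r=N$, then
\[\big\langle p^*(u_0)\sigma(u_1)\cdots\sigma(u_r),[\gr]\big\rangle=\big\langle u_0u_1\cdots u_r,[G]\big\rangle.\]
\end{proposition}
\begin{proof}
Choose real numbers $x_0<x_1<\cdots<x_r$, and form the relative classes of $u_i$ using $x_i$. Put $T=\bigcap_iZ(x_i,d_i)$. The number on the left is obtained from the class
\[\xi=p^*(\widehat u_0)\,\widehat\sigma(u_1)\cdots\widehat\sigma(u_r)\in H^N(\gr,\gr\setminus p^{-1}(T)),\]
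and the number on the right from $\eta=\widehat u_0\cdots\widehat u_r\in H^N(G,G\setminus T)$.

The Wronskian of a point of $p^{-1}(T)$ has degree at most $N$ and is divisible by $F=\prod_i(X-x_i)^{d_i}$. So it is a nonzero constant multiple of $F$, and the sign of the constant splits $p^{-1}(T)$ into two parts $T^+$ and $T^-$. The $d_i$-th derivative of $F$ at $x_i$ has sign
\[\varepsilon_i=(-1)^{d_{i+1}+\cdots+d_r}.\]
Hence $T^+$ and $T^-$ lie, respectively, in the disjoint open sets
\[W^+=\bigcap_iO^{\varepsilon_i}(x_i,d_i),\qquad W^-=\bigcap_iO^{-\varepsilon_i}(x_i,d_i).\]
Each of these is mapped by $p$ homeomorphically onto a neighborhood of $T$.

By excision, the number on the left is the sum of the evaluations of $\xi$ on the pairs $(W^\pm,W^\pm\setminus T^\pm)$. Since $\varepsilon_r=+1$, the last factor of $\xi$ vanishes on $W^-$, by (\ref{local}). On $W^+$, again by (\ref{local}), $\xi$ equals $p^*\eta$ if $\varepsilon_1=\cdots=\varepsilon_r=+1$, and is zero otherwise.

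In the first case the proposition follows. In the second case the left-hand side is zero, $r\geqslant2$, and one of $d_2,\dots,d_r$ is odd. Then $u_1\cdots u_r=0$ by Corollary \ref{parity}, so the right-hand side is zero too.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By (\ref{gysin}), $H^*(\gr)=\im p^*\oplus\sigma(K)$. Let $u,u'\in K$ and $v\in H^*(G)$ be homogeneous. By Proposition \ref{numbers}, the classes $p^*(v)\sigma(u)$ and $\sigma(vu)$ have the same intersection number with every class of complementary degree in $\im p^*$ or in $\sigma(K)$. The same is true of $\sigma(u)\sigma(u')$ and $\sigma(uu')$. Poincar\'e duality gives both identities of the theorem. They say that $(c,u)\mapsto p^*(c)+\sigma(u)$ is an isomorphism of algebras. \qed

\medskip

In terms of generators and relations the theorem reads as follows. For $u\in K$, write $\overline u$ for the image of $u$ in $C$.

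\begin{corollary}\label{presentation}
Let $u_1,\dots,u_r$ be homogeneous generators of the $C$-module $K$. Then $H^*(\gr_{n,k})$ is the quotient of $C[a_1,\dots,a_r]$, $|a_i|=|u_i|$, by the relations
\[a_ia_j=\overline u_ia_j\quad(1\leqslant i,j\leqslant r),\qquad\sum c_ia_i=0\quad\mbox{whenever }c_i\in C\mbox{ and }\sum c_iu_i=0.\]
\end{corollary}
\begin{proof}
By Theorem \ref{main}, $a_i\mapsto\sigma(u_i)$ defines an epimorphism from this quotient onto $H^*(\gr_{n,k})$. The relations show that the quotient has dimension at most $\dim C+\dim K$.
\end{proof}

\section{The characteristic rank}
\label{sec:rank}

Let $\mu(n,k)$ be the lowest degree in which $K$ is nonzero, with $\mu(n,0)=\mu(n,n)=0$. Then $\mu(n,k)=\mu(n,n-k)$, and $\crk(\widetilde\gamma_{n,k})=\mu(n,k)-1$ by (\ref{gysin}). From (\ref{height}) we get $\mu(n,k)\leqslant2q-1$ and $\mu(m,j)\leqslant q-1$. A free block of $M_{n,k}$ has its top element in degree at least $2q-1$. Therefore Theorem \ref{jordan} gives
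\begin{equation}\label{murec}
\mu(n,k)=q-1+\min\big(\{q\}\cup\{\nu(i,j)\mid(i,j)\mbox{ admissible}\}\big),
\end{equation}
where
\[\nu=\nu(i,j)=\begin{cases}E,&(i,j)\mbox{ odd},\\E+\mu(m,j)-q+1,&(i,j)\mbox{ even}.\end{cases}\]

For $k=3$ the only possible pairs are $(0,3)$ and $(1,1)$. Since $\mu(m,1)=m-1$, they have $\nu=3s$ and $\nu=q-3$. Thus
\begin{equation}\label{mu3}
\mu(n,3)\geqslant q-1+\min\{3s,q-3\}\quad\mbox{for }n\geqslant5.
\end{equation}
Formula (\ref{murec}) also yields $\mu(4,2)=2$, $\mu(4,3)=3$, $\mu(5,3)=\mu(6,3)=4$, and then
\begin{equation}\label{small}
\mu(10,5)=11,\quad\mu(11,5)=14,\quad\mu(12,5)=15,\quad\mu(12,6)=14.
\end{equation}
This proves the last sentence of Theorem \ref{charrank}. The rest of it is a restatement of the next proposition.

\begin{proposition}\label{mu}
Let $n\geqslant13$ and $\ell=\min\{k,n-k\}\geqslant5$. Then $\mu(n,k)=q-1+\theta$, where $\theta=\min\{q,\ell s\}$ if $s\ne2$, and $\theta=\min\{q-1,2\ell\}$ if $s=2$.
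\end{proposition}
\begin{proof}
For the upper bound, assume $k=\ell$. If $ks<q$, then $(0,k)$ is admissible and $\nu(0,k)\leqslant ks$. If $s=2$, then $(1,k-2)$ is admissible and $\nu(1,k-2)\leqslant q-1$. So $\mu(n,k)\leqslant q-1+\theta$.

We prove by induction on $n$ that $\nu\geqslant\theta$ for every admissible pair. Note that $q\geqslant8$, and that $q\geqslant16$ if $s\leqslant4$. Put $i'=s-i$, $j'=m-j$ and $k'=n-k=2i'+j'$. Then
\[i+j+i'+j'=q,\qquad E=ii'+ij'+i'j.\]
So the claim is symmetric in the primed and unprimed letters. We may assume that $i\leqslant i'$, and that $j\leqslant j'$ if $i=i'$. The following estimates are available when $j,j'>0$:
\begin{itemize}
\item[(i)] $\mu(m,j)\geqslant\max\{j,j'\}$;
\item[(ii)] $\mu(m,j)\geqslant m-4$;
\item[(iii)] $\mu(m,j)=q-1$ if $q\geqslant16$, $s<q/4$ and $j,j'\geqslant5$;
\item[(iv)] $\mu(m,3)\geqslant q-4$ if $q\geqslant16$ and $s\leqslant q/4$.
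\end{itemize}
Here (i) holds because, by (\ref{borel}), $H^*(G_{m,j})$ has no relations in degrees up to $j'$, and by symmetry. Estimate (ii) follows from (i) if $\min\{j,j'\}\leqslant4$, and from (\ref{small}) or the induction hypothesis otherwise. Finally, (iii) is the induction hypothesis and (iv) is (\ref{mu3}), both applied to $m=q/2+(q/2-s)$.

\smallskip
\emph{Case $i\geqslant2$.} We have $E=2q-4+Y$, where
\[Y=(i-2)(i'-2)+(i-2)j'+(i'-2)j\geqslant0.\]
So $\nu\geqslant q$ for an odd pair. For an even pair it suffices to show that $Y+\mu(m,j)\geqslant3$. If $i\geqslant3$, then $Y\geqslant(s-5)+m=q-5\geqslant3$.

If $i=2$, then $j=k-4$ is positive and even. For $i'=2$ we have $j'>0$ and $m\geqslant12$, and (ii) applies. For $i'\geqslant3$ we have $Y\geqslant4$, unless $i'=3$ and $j=2$. In that event $Y=2$ and $m=q-5\geqslant3$, and (i) applies.

\smallskip
\emph{Case $i=1$.} Now $s\geqslant2$, $j=k-2\geqslant3$ and $E=q-1+(s-2)j\geqslant\theta$. This settles odd pairs. For an even pair, $j$ is odd and
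\[\nu=(s-2)j+\mu(m,j).\]
If $j'=0$, then $k'\geqslant5$ forces $s\geqslant4$, and $\nu=(s-2)m\geqslant2(q-4)\geqslant q$.

Let $j'>0$. By (i), $\nu\geqslant q-3+(s-3)(j-1)$. This is at least $q$ if $s\geqslant5$, or if $s=4$ and $j\geqslant5$. In the remaining cases $s\leqslant4$, so $q\geqslant16$.
\begin{itemize}
\item If $j=3$, then $\ell=5$, and (iv) gives $\nu\geqslant q+3s-10\geqslant\theta$ for $s=2,3,4$.
\item If $j,j'\geqslant5$ and $s\leqslant3$, then (iii) gives $\nu=E\geqslant\theta$.
\item If $j\geqslant5$, $j'\leqslant4$ and $s\leqslant3$, then $s=3$, since $s=2$ would imply $j\leqslant j'$. So $j\geqslant q-7$, and (i) gives $\nu\geqslant2j\geqslant q$.
\end{itemize}

\smallskip
\emph{Case $i=0$.} Here $j=k$ and $E=ks\geqslant\theta$, which settles odd pairs. For an even pair, $k\geqslant6$ and
\[\nu=ks+\mu(m,k)-q+1.\]
If $j'=0$, then $s\geqslant3$, so $ks=ms\geqslant3(q-3)\geqslant2q-1$ and $\nu\geqslant q$.

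Let $j'>0$. By (ii), $\nu\geqslant(k-1)s-3$, so we may assume that $5s\leqslant q+2$. This implies $q\geqslant16$ and $s<q/4$. If $j'\geqslant5$, then $\nu=ks$ by (iii). If $j'\leqslant4$, then $k\geqslant q-s-4\geqslant q/2$, and $\nu\geqslant k(s+1)-q+1$ by (i). For $s\geqslant3$ this exceeds $q$. For $s=2$ it is at least $2q-17\geqslant q-1$. For $s=1$ it is at least $q-9\geqslant7$, while $\theta\leqslant k'=j'+2\leqslant6$.
\end{proof}

\section{The cases with one additional generator}
\label{sec:cyclic}

\begin{lemma}\label{cyclic}
Suppose that the ideal in (\ref{borel}) is generated by $k$ homogeneous polynomials $f_1,\dots,f_{k-1},w_1u$. Then
\[H^*(\gr_{n,k})\cong C[a]/(a^2+\overline ua),\qquad|a|=|u|.\]
\end{lemma}
\begin{proof}
The quotient (\ref{borel}) is finite-dimensional, so these polynomials form a regular sequence. Hence $w_1$ and $u$ are not zero divisors in $S=\Z[w_1,\dots,w_k]/(f_1,\dots,f_{k-1})$. It follows that
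\[K=uS/w_1uS\cong S/w_1S=C.\]
Thus $K$ is a free $C$-module generated by $u$, and Corollary \ref{presentation} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $k\in\{3,4\}$. Then $g_{2^r-3}=0$ for all $r\geqslant2$ \cite[Lemma 2.3]{Korbas}, so $\overline w_{2^t-3}=w_1u$ for a polynomial $u$. If $g=\sum_rg_r$, then $\sum_r\overline w_r\equiv g+w_1g^2$ modulo $w_1^2$. Comparing the terms of degree $2^t-3$ gives
\[u\equiv g_{2^{t-1}-2}^2\pmod{w_1}.\]
In (a) and (c), $\overline w_{2^t-3}$ is one of the generators in (\ref{borel}), so Lemma \ref{cyclic} applies. This proves (a). For (c) it remains to note that, when $k=3$, the identity $g=(1+w_2+w_3)g^2$ gives
\[g_{2^t-4}=g_{2^{t-1}-2}^2+w_2g_{2^{t-1}-3}^2=g_{2^{t-1}-2}^2.\]

For (b), the recurrence
\[\overline w_{2^t+1}=w_1\overline w_{2^t}+w_2\overline w_{2^t-1}+w_3\overline w_{2^t-2}+w_4\overline w_{2^t-3}\]
lets us replace the generator $\overline w_{2^t+1}$ by $w_1w_4u$. Now apply Lemma \ref{cyclic} to $w_4u$.

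For (d), let $n=2^t$. By Newton's identity, $\sum_{i\ \rm odd}w_i\overline w_{n-i}$ is the $n$-th power sum of the formal roots of $1+w_1+\cdots+w_k$, which equals $w_1^n$. Since $\sum_{i=0}^kw_i\overline w_{n-i}=0$ and $k$ is odd, we obtain
\[\overline w_n+w_2\overline w_{n-2}+w_4\overline w_{n-4}+\cdots+w_{k-1}\overline w_{n-k+1}=w_1^n.\]
(Modulo $w_1$ this is a syzygy found in \cite{MW}.) So the generator $\overline w_n$ can be replaced by $w_1^n$. Lemma \ref{cyclic} applies to $w_1^{n-1}$, whose image in $C$ is zero.
\end{proof}

For general $n$ and $k$ the module $K$ is not cyclic. Theorem \ref{main} determines every product in $H^*(\gr_{n,k})$, and Theorem \ref{betti} the dimension in every degree, but we do not obtain a closed formula for a minimal set of generators. By Corollary \ref{presentation}, finding a presentation is now a problem about the annihilator of $w_1$ in the algebra (\ref{borel}) alone.

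\end{document}
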